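\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\e}{\varepsilon}
\renewcommand{\d}{{\rm d}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

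\begin{document}

\title{Total curvature and degree of smooth affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the total curvature of a smooth complex affine variety is at least a constant times its degree, unless the variety is covered by lines. The constant depends only on the dimension, and nothing is assumed about the behaviour at infinity. We deduce a topological finiteness theorem, as well as linear lower bounds for the class of a projective manifold and for the Euclidean distance degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y\subset\bC^N$ be a smooth irreducible closed algebraic subvariety of dimension $n$. Give it the induced Euclidean metric and let $K$ be its Lipschitz-Killing curvature. With the normalising constant $\omega_n$ of the Gauss-Bonnet theorem, the total curvature
\[ \alpha(Y):=\omega_n^{-1}\int_Y|K|\,\d v \]
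is an integer. The degree of $Y$ is also a metric invariant: it is the limiting ratio between the volumes of a large extrinsic ball of $Y$ and of a ball of the same radius in $\bC^n$.

Siersma and Tib\u ar \cite{ST} showed that for hypersurfaces of degree $d$ the total curvature falls short of its generic value $d(d-1)^n$ because part of it escapes to infinity. They computed the loss under restrictions on the singularities at infinity, and raised the question of the extreme values. We ask here how much curvature has to \emph{remain}, when the singularities at infinity are arbitrary.

For curves the answer is the Chern-Osserman inequality \cite{CO}, which gives $\alpha(Y)\ge\deg Y-1$. There is no such bound for all surfaces, since $z=xy+x^d$ has total curvature $1$ for every $d$. This surface is ruled, and we show that in all dimensions this is the only obstruction. By Theorem \ref{t:main}, there is a constant $C_n$, depending only on $n$, such that
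\begin{equation}\label{eq:main}
\deg Y\le C_n\,\omega_n^{-1}\int_Y|K|\,\d v
\end{equation}
for every $Y$ which is not covered by lines. More precisely, if \eqref{eq:main} fails, then $Y$ is generically fibred by subvarieties of bounded degree whose curvature vanishes identically. The linear dependence on $\alpha(Y)$ is optimal. Our constant is explicit but very large, and we do not determine the best one; it is at least $2^n$.

It follows that, for varieties not covered by lines, a bound on the total curvature bounds the Gauss-Bonnet defect and leaves finitely many diffeomorphism types. We also obtain a reverse Pl\"ucker inequality for projective manifolds, and a lower bound for the Euclidean distance degree which holds for \emph{all} smooth real varieties (\S\ref{s:cons}).

The proof has three steps. In \S\ref{s:fib} we fibre $Y$ by subvarieties $F$ of bounded degree, so that $Y$ is very large in the directions transverse to $F$. In \S\ref{s:spec} we filter the space spanned by the Morse points of a linear function on $F$. We show that the extreme piece of this filtration survives when poles are allowed along any divisor of small total degree, however complicated its support may be. This is the main new ingredient. In \S\ref{s:main} we use it to produce one cohomology class on $Y$ for each lattice point of a convex body whose volume is comparable to $\deg Y$. These classes are independent, and they lie in a space of dimension at most $\alpha(Y)$. The examples of \S\ref{s:ex} show that neither smoothness nor the condition on lines can be dropped.

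\section{Background on total curvature and class}

\subsection{The exchange formula}
The curvature $K$ has the constant sign $(-1)^n$, and $\alpha(Y)$ equals the number of critical points on $Y$ of a general affine-linear function $\ell$, see \cite{La,Gr,ST}. This is the only property of the curvature that we use. The same number is called the affine class in \cite{ST} and the linear optimization degree in \cite{MRWW}. A point has $\alpha=1$.

The conormal variety of $Y$ is smooth and irreducible of dimension $N$. Hence the critical points of a general $\ell$ are Morse points, and they avoid any proper closed subset of $Y$ fixed in advance. If $Y_i$ is a general linear section of dimension $i$, Lefschetz slicing gives the Gauss-Bonnet defect, as in \cite{ST}:
\begin{equation}\label{eq:GB}
GB(Y):=\omega_n^{-1}\int_YK\,\d v-\chi(Y)=-\sum_{i<n}(-1)^i\alpha(Y_i).
\end{equation}
A general projection to $\bC^{n+1}$ and B\'ezout's theorem give
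\begin{equation}\label{eq:bez}
\alpha(Y)\le(\deg Y)^{n+1}.
\end{equation}

\begin{lemma}\label{l:flat}
If $\alpha(Y)=0$, then $Y$ is covered by affine lines.
\end{lemma}
\begin{proof}
We may assume $Y\ne\bC^N$. The projection of the conormal variety to $(\bC^N)^*$ is not dominant, so its fibres have positive dimension. A linear form is constant on each component of its own fibre. Thus a general tangent hyperplane has a contact locus of positive dimension. By reflexivity \cite{Kl}, this locus is a linear space.
\end{proof}

\subsection{Earlier bounds}
If the closure $\bar Y\subset\bP^N$ is smooth and transverse to the hyperplane at infinity $H^\infty$, then $\alpha(Y)$ is the class $d^*$ of $\bar Y$. Marchionna proved that $d^*\ge d-1$ for smooth surfaces of degree $d$, and Gallarati studied the extreme cases; see \cite[\S5]{LM}. In dimension $n$, biduality and B\'ezout's theorem give $d\le d^*(d^*-1)^n$ whenever $d^*>0$. For upper bounds on classes and Betti numbers, see \cite{Za}.

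Biduality gives no such bound for a general $Y$. Indeed, an affine pencil contains $H^\infty$, which may be a point of very high multiplicity of the dual variety. We know of no earlier bound for the degree in terms of $\alpha(Y)$ which allows $n\ge2$ and arbitrary behaviour at infinity. The finiteness theorem of Ding and Zhang \cite{DZ} for minimal submanifolds is of a different kind: it assumes bounds on the volume growth and on an integral of the whole second fundamental form.

\section{Multiplicities and fibrations}\label{s:fib}

The methods of this section come from the theory of Seshadri constants. Lemma \ref{l:diff} is the differentiation lemma of Ein, K\"uchle and Lazarsfeld \cite{EKL}. The fibration is in the spirit of Hwang and Keum \cite{HK}, and the jumps of the function $\varphi$ below correspond to the successive minima of Ambro and Ito \cite{AI}. We prove the precise form that we need.

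\subsection{Base loci}
Let $d=\deg Y$, and let $R_j\subset\cO(Y)$ be the space of restrictions of polynomials of degree $\le j$. Then $\dim R_j=dj^n/n!+O(j^{n-1})$. For $y\in Y$ and an integer $t\ge1$, put
\[ \Bs_t(y):=\{x\in Y\mid s(x)=0\text{ for all }j\ge1\text{ and }s\in R_j\text{ with }\ord_ys\ge tj\}. \]
Let $\mathcal B_t\subset Y\times Y$ be the common zero set of all $S\in\cO(Y)\otimes R_j$, $j\ge 1$, which vanish to order $\ge tj$ along the diagonal. The spaces $\{s\in R_j\mid\ord_ys\ge k\}$ form a vector bundle over a dense open set. So for very general $y$, that is, outside countably many proper closed subsets, $\Bs_t(y)$ is the fibre of $\mathcal B_t$ over $y$. The number
\[ \varphi(t):=\dim_y\Bs_t(y) \]
does not depend on such a $y$. It is non-decreasing in $t$, and $\varphi(1)=0$.

For an irreducible $F\subset Y$, we write $\ord_F$ for the order of vanishing at a general point of $F$. Since $Y$ is smooth, $\ord_zs\ge\ord_Fs$ for every $z\in F$.

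\begin{lemma}\label{l:diff}
Let $y$ be very general and let $F$ be a component of $\Bs_t(y)$ through $y$. Then $\ord_Fs\ge\ord_ys-tj$ for all $s\in R_j$.
\end{lemma}
\begin{proof}
The set $\{y\}\times F$ lies in a component $\mathcal F$ of $\mathcal B_t$. This component contains the diagonal, since $y$ is very general, and so it dominates the second factor. Let $k=\ord_ys$, and extend $s$ to $S\in\cO(Y)\otimes R_j$ vanishing to order $k$ along the diagonal. All derivatives of $S$ of order $\le k-tj$ in the first variable vanish on $\mathcal B_t$. At a general point of $\mathcal F$, the directions of the first factor span the normal space of $\mathcal F$. Hence $\ord_{\mathcal F}S\ge k-tj$. Now restrict to $\{y\}\times Y$.
\end{proof}

\subsection{The fibration}
We omit pull-back symbols for divisors. On any variety mapping to $\bar Y$, we denote by $P$ the pull-back of $H^\infty$.

\begin{definition}
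A \emph{model} of $Y$ is a smooth projective variety $X$, with a birational morphism to $\bar Y$ and a simple normal crossing divisor $E$, such that:
\begin{itemize}
\item[(i)] $X\setminus E$ maps isomorphically onto an open subset of $Y$;
\item[(ii)] $P-\Theta$ is ample for some effective $\bQ$-divisor $\Theta$ supported on $E$.
\end{itemize}
It is a \emph{compactification} if $X\setminus E=Y$.
\end{definition}

Condition (ii) is preserved by blowing up, provided that the exceptional divisor is included in $E$.

\begin{proposition}\label{p:fib}
Let $\tau$ and $M>(4\tau)^n$ be positive integers such that $\varphi(\tau)=\varphi(M+\tau)=f<n$, and put $b=n-f$. There are a compactification $(X,D)$ of $Y$, an open set $X^\circ\subset X$, and a proper morphism $\pi:X^\circ\to B$ onto a smooth variety of dimension $b$, with the following properties. The fibres of $\pi$ are irreducible, and $\pi$ is smooth on $X^\circ$ and on all strata of $D\cap X^\circ$. If $\bar F$ is the fibre through a very general $y\in Y$ and $F=\bar F\cap Y$, then:
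\begin{enumerate}
\item[(a)] $F$ is the only component of $\Bs_\tau(y)$ through $y$;
\item[(b)] $\delta:=\deg F\le(4\tau)^n$;
\item[(c)] $\dim R_j/\{s\in R_j\mid\ord_Fs\ge Mj\}\ge\delta M^bj^n/n!-O(j^{n-1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be an $f$-dimensional component of $\Bs_\tau(y)$ through $y$. It is also a component of $\Bs_{2\tau}(y)$ and of $\Bs_{M+\tau}(y)$. By Lemma \ref{l:diff}, $\Bs_\tau(z)\subset\Bs_{2\tau}(y)$ for all $z\in F$. A very general $z\in F$ is very general in $Y$, and lies on no other component of $\Bs_{2\tau}(y)$. Therefore $F$ is the only component of $\Bs_\tau(z)$ through $z$. Uniqueness then holds at every very general point. Sending a point to its component defines a dominant rational map $\pi:Y\dashrightarrow\bar B$ to a smooth projective variety, and $F$ is the closure of the fibre through $y$. This gives (a), and shows that $F$ is smooth at $y$.

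We next prove (c). There are $m$ and $s_1,\dots,s_e\in R_m$, of order $\ge(M+\tau)m$ at $y$, such that $F$ is a component of their common zero set. By Lemma \ref{l:diff}, $\ord_Fs_i\ge Mm$. Choose general affine-linear functions $x_1,\dots,x_f$. They cut $F$ transversally in $\delta$ smooth points, which lie on no other component of that zero set. Let $\hat\cO$ be the product of the completed local rings of $Y$ at these points. The ideal $(x,s)$ has finite colength in $\hat\cO$. So, for some $j_0$, the ring $\hat\cO$ is topologically spanned by the products $ux^ps^q$ with $u\in R_{j_0}$.

At each of the $\delta$ points take coordinates $(x,w)$ with $F=\{w=0\}$. Give weight $1$ to the $x_i$ and weight $1/M$ to the $w_i$. Then $ux^ps^q$ has weight $\ge|p|+m|q|$ and belongs to $R_{j_0+|p|+m|q|}$. Thus $R_{j_0+j}$ surjects onto the quotient of $\hat\cO$ by the elements of weight $\ge j$. This quotient has dimension $\delta M^bj^n/n!+O(j^{n-1})$, and functions with $\ord_F\ge Mj$ map to zero in it. This proves (c).

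For (b), take coordinates $(x,w)$ at $y$ with $F=\{w=0\}$. By Lemma \ref{l:diff}, the initial form at $y$ of any $s\in R_j$ has degree $\le\tau j$ in $x$. Moreover $\ord_ys\ge(M+\tau)j$ implies $\ord_Fs\ge Mj$. So the left side of (c) is at most $\binom{\tau j+f}{f}\binom{(M+\tau)j+b}{b}$. Letting $j\to\infty$ gives $\delta\le\binom nf2^b\tau^f\le(4\tau)^n$.

We claim that $F$ contains no point of indeterminacy of $\pi$. Choose a dense open $B\subset\bar B$ over which the graph of $\pi$ is flat, with integral fibres $F_\beta$ of degree $\delta$. Suppose that $z\in F$ is a point of indeterminacy. By Zariski's main theorem, there is an irreducible curve $C\subset B$ through $\pi(y)$ such that $z\in F_\beta$ for all $\beta\in C$. If $s\in R_j$ and $\ord_ys\ge(M+\tau)j$, then $\ord_zs\ge Mj>\delta j$. By B\'ezout's theorem, $s$ vanishes on all these $F_\beta$. This contradicts $\varphi(M+\tau)=f$. After shrinking $B$, no $F_\beta$ meets the indeterminacy locus.

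Finally, start with any compactification, and let $\cI$ be the base ideal of $\pi$ on it. The blow-up $\Gamma$ of $\cI$ is the graph of $\pi$. On the part $\Gamma_B$ lying over $B$, the ideal $\cI\cO_\Gamma$ is trivial off $P$. Hence it contains $\cO(-kP)$ for large $k$. The blow-up of $\cI+\cO(-kP)$ is therefore an isomorphism over $Y$ and contains $\Gamma_B$ as an open subset. Resolve it by blow-ups at infinity, let $X^\circ$ be the preimage of $\Gamma_B$, and shrink $B$ using generic smoothness.
\end{proof}

\section{The spectrum and its behaviour under small twists}\label{s:spec}

\subsection{Koszul complexes}
We use the following form of the Akizuki-Nakano theorem. It is the Serre dual of \cite[Theorem 2.1.1]{AMPW}, with $G=D$ in the notation there; see also \cite[\S6]{EV}.

\begin{theorem}\label{t:van}
Let $X$ be smooth and projective, $E$ a simple normal crossing divisor, and $A$ a $\bQ$-divisor whose fractional part is supported on $E$. If $-A$ is ample, then
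\[ H^q\big(X,\Omega^p_X(\log E)(\lfloor A\rfloor)\big)=0\qquad\text{for }p+q<\dim X. \]
\end{theorem}

On a model, the conclusion also holds if $A\equiv-cP$ with $c>0$. Indeed, we may replace $A$ by $A+\eta\Theta$ with $0<\eta\ll1$.

Let $\ell$ be an affine-linear function, $(X,E)$ a model, and $A$ a $\bQ$-divisor supported on $E$. Define a complex $\cK(A)$ by
\[ \cK(A)^p:=\Omega_X^p(\log E)(\lfloor A\rfloor+pP),\qquad\text{with differential }\d\ell\wedge. \]
We write $\cK(A)_{\ge a}$ for the subcomplex of terms of degree $\ge a$, and $\cK(A)_{<a}$ for the quotient. Pull-back of forms gives morphisms between these complexes when we blow up, or enlarge $E$ or $A$.

If $z\in X\setminus E$ is a Morse point of $\ell$, the local cohomology
\[ V_z:=\bH^n_z(\cK(A))=\Omega^n_z/\d\ell\wedge\Omega_z^{n-1} \]
is a line, and it maps to $\bH^n(X,\cK(A))$.

For general $\ell$ we have:
\begin{equation}\label{eq:nozero}
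\d\ell\in H^0\big(\Omega^1_X(\log E)(P)\big)\text{ has no zero on the support of }P.
\end{equation}
To see this, write locally $\ell=h/\prod z_i^{e_i}$. In the local trivialisation the section is $\d h-h\sum e_i\,\d z_i/z_i$. Where $h\ne0$ it has a non-zero residue. Where $h=0$ it is non-zero because $\{h=0\}$ is transverse to the strata of $E$.

\subsection{The spectrum}
Let $(X,D)$ be a compactification and let $\ell$ be general. Put $V=\bigoplus_zV_z$, the sum over the critical points of $\ell$, so that $\dim V=\alpha(Y)$. For $a\in\bQ$ put
\[ \cT^a:=\cK(-aP)_{<a},\qquad V^a:=\ker\big(V\to\bH^n(X,\cT^a)\big). \]
This is a decreasing, left continuous filtration, with $V^0=V$ and $V^a=0$ for $a>n$. Define the \emph{spectrum} $a_1\le\dots\le a_{\alpha(Y)}$ by $\dim V^a=\#\{i\mid a_i\ge a\}$. We are using here the graded form of the irregular Hodge filtration \cite{Yu,ESY}, cf.\ also \cite{Sa}. The next lemma is known in that theory, and has a short proof in our setting.

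\begin{lemma}\label{l:spec}
The hypercohomology of $\cT^a$ is $V/V^a$, placed in degree $n$. Moreover $\sum a_i=n\alpha(Y)/2$.
\end{lemma}
\begin{proof}
By \eqref{eq:nozero}, the hypercohomology of $\cK(-aP)$ is $V$, in degree $n$. By Theorem \ref{t:van}, $\bH^i(\cT^a)=0$ for $i<n$. The support of $P$ is $D$, so $-D-\lfloor xP\rfloor=\lfloor-(x+\eta)P\rfloor$ for small $\eta>0$. Hence the terms of $\cK(-aP)_{\ge a}$ are Serre dual to those of $\cT^{n-a+\eta}$. In particular $\bH^i(\cK(-aP)_{\ge a})=0$ for $i>n$. The long exact sequence gives the first claim, and shows that the hypercohomology of $\cK(-aP)_{\ge a}$ is $V^a$, in degree $n$. Comparing Euler characteristics, we get $\dim V^a=\dim V/V^{n-a+\eta}$. So the spectrum is symmetric about $n/2$.
\end{proof}

\subsection{Nodes on one fibre}
The next lemma is a twisted, dual version of the fact that the nodes of a hypersurface impose independent conditions on adjoint systems; compare \cite{MP}. The function $\ell$ is not assumed to be general, and its other singularities may be arbitrary.

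\begin{lemma}\label{l:node}
Let $(W,E)$ be a model of a smooth affine variety of dimension $m=2k\ge2$. Let $A\equiv-cP$ be supported on $E$, with $c>k$. Let $\Sigma\subset W\setminus E$ be a finite set of Morse points of $\ell$, all with the same critical value. Then $\bigoplus_{z\in\Sigma}V_z\to\bH^m(W,\cK(A)_{\le k})$ is injective.
\end{lemma}

\begin{proof}
We may assume that the critical value is $0$. Put $\cT=\cK(A)_{\le k}$ and $H={\rm div}(\ell)+P$. Take a log resolution $\mu:\tilde W\to W$ of $E+H$, with centres in $E\cup H$, which near each $z\in\Sigma$ is the blow-up of $z$. Let $\cE_z$ be the corresponding exceptional divisor, $\cE=\sum\cE_z$, and $\tilde E=\mu^{-1}(E\cup H)$. Define
\[ \tilde\cT^p:=\Omega^p_{\tilde W}(\log\tilde E)\big(\lfloor A\rfloor+pP+(k-p)H\big),\qquad0\le p\le k. \]
This is a complex under $\d\ell\wedge$, because $\d\ell/\ell$ is logarithmic. Since $A+pP+(k-p)H\equiv(k-c)P$, Theorem \ref{t:van} gives $\bH^{m-1}(\tilde\cT)=0$. So the connecting map
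\[ \partial:\bH^{m-1}(\cE,\tilde\cT|_\cE)\to\bH^m(\tilde W,\tilde\cT(-\cE)) \]
is injective. The pull-back of a regular $p$-form lies in $\Omega^p(\log\cE)(-p\cE)$ near $\cE$, and $k\ge1$. So there is a morphism $\mu^*\cT\to\tilde\cT(-\cE)$. It suffices to show that a generator $e_z$ of $V_z$ goes to $\partial$ of a non-zero class on $\cE_z$. We check this in cohomology with supports in $\cE_z$, where it depends only on the formal neighbourhood of $z$.

We may thus assume that $\ell$ is a non-degenerate quadratic form on $\bC^m$. Grade all complexes by giving a $p$-form of scaling weight $w$ the degree $w+2(k-p)$. The differentials preserve this grading, and $e_z=[\d x_1\wedge\dots\wedge\d x_m]$ has degree $0$.

The local cohomology at $0$ of a free sheaf is concentrated in degree $m$. Hence $e_z$ is non-zero in $\bH^m_0(\cT)$. As $\bH^m(\bC^m,\cT)=0$, it is the boundary of a non-zero class $\kappa\in\bH^{m-1}(\bC^m\setminus0,\cT)$ of degree $0$. On $\bC^m\setminus0$ the map $\cT\to\tilde\cT$ is a quasi-isomorphism, since both complexes resolve the sheaf of relative $k$-forms of the submersion $\ell$.

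The blow-up of $\bC^m$ is the total space of $\cO(-1)$ over $\cE_z$. Multiplying the $p$-th term by $\ell^{k-p}$ identifies $\tilde\cT$ with the complex of logarithmic forms of degree $\le k$, with differential $\d\ell/\ell\wedge$. This is the equivariant pull-back of $\tilde\cT|_{\cE_z}$. So the degree $0$ part of its hypercohomology on the blow-up restricts isomorphically both to the hypercohomology on $\cE_z$ and to the degree $0$ part of that on $\bC^m\setminus0$. Thus $\kappa$ extends to a class $\tilde\kappa$ on the blow-up, and $\tilde\kappa|_{\cE_z}\ne0$. The image of $e_z$ in $\bH^m_{\cE_z}(\tilde\cT(-\cE_z))$ is the boundary of $\kappa$, which is $\pm\partial(\tilde\kappa|_{\cE_z})$.
\end{proof}

\subsection{Persistence of the lowest piece}
We now combine the two lemmas by taking a determinant on a power of the variety, as in Viehweg's fibre product trick \cite{Vi}. The point of the next statement is that the bound on $\e$ does not depend on $G$.

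\begin{proposition}\label{p:pers}
Let $F$ be a smooth irreducible affine variety of dimension $f$, with $r:=\alpha(F)\ge1$, and fix a compactification of $F$. Let $(F',E)$ be a model which dominates it. Let $G$ be an effective $\bQ$-divisor supported on $E$, such that $\e P-G$ is $\bQ$-linearly equivalent to an effective divisor, where $\e$ is rational and $0<\e<1/r$. Let $\ell$ be general, let $V$ and $a_1\le\dots\le a_r$ be as above for $F$, and put $a=a_1+1$. Then the pull-back map
\[ V/V^a=\bH^f(\cT^a)\longrightarrow\bH^f\big(F',\cK(G-aP)_{<a-\e}\big) \]
is not zero.
\end{proposition}

\begin{proof}
If $f=0$, then $a=1$ and the map is the identity of $\bC$. Let $f\ge1$. Blowing up and enlarging $E$ and $G$ composes our map with another one. So we may assume that $\Delta:=G-\e P\equiv0$. The critical points $z_1,\dots,z_r$ of $\ell$ lie outside $E$.

Suppose that the map is zero. Choose a basis $v_1,\dots,v_r$ of $V$ with $v_i\in V^{a_i}$. Put
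\[ c_1=a_1+1-\e,\qquad c_i=a_i-\e\quad(i\ge2). \]
Then the image of $v_i$ in $\bH^f(\cK(\Delta-c_iP))$ comes from the subcomplex $\cK(\Delta-c_iP)_{\ge c_i}$. This is our assumption for $i=1$, and follows from $G\ge0$ for $i\ge2$.

On $(F')^{2r}$, denote by $P_i$ and $\Delta_i$ the pull-backs from the $i$-th factor. By blowing up strata of the boundary we make the monomial ideal $\sum\cO(-P_i)$ invertible \cite{Go}. Call the result $(W,E_W)$ and the ideal $\cO(-P_W)$. Then $P_W$ is the pull-back of the hyperplane at infinity for $F^{2r}$. The pair is a model of $F^{2r}$. Indeed, it has an ample divisor $L\le\sum P_i$ supported on $E_W$, and $\Theta=P_W-\eta L$ is effective for small $\eta$.

Let $\ell_W$ be the sum of the $2r$ copies of $\ell$, and $\Delta_W=\sum\Delta_i$. Blowing up strata does not change the bundle of logarithmic forms, and locally $P_W$ is one of the $P_i$. Hence \eqref{eq:nozero} holds for $\ell_W$. It follows that the inclusions between the complexes $\cK(\Delta_W-xP_W)$, $x\in\bQ$, are quasi-isomorphisms.

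Set $c_{r+i}=c_i$ and $c=\sum_{i=1}^{2r}c_i$. If $p_i\ge c_i$ for all $i$, then
\[ \sum(p_i-c_i)P_i\le\Big(\sum p_i-c\Big)P_W. \]
So the exterior product of the complexes $\cK(\Delta-c_iP)_{\ge c_i}$, taken in any order, maps to $\cK(\Delta_W-cP_W)_{\ge c}$. The product of the full complexes maps to $\cK(\Delta_W-xP_W)$ for $x\ll0$, compatibly with the previous map. Put
\[ v=\sum_{\sigma\in\mathfrak S_r}\sgn(\sigma)\,v_{\sigma(1)}\otimes\dots\otimes v_{\sigma(r)}. \]
By the above, the class of $v\otimes v$ in $\bH^{2rf}(\cK(\Delta_W-cP_W))$ comes from the subcomplex in degrees $\ge c$.

On the other hand, $v$ is a non-zero multiple of $\sum\sgn(\sigma)\,e_{z_{\sigma(1)}}\otimes\dots\otimes e_{z_{\sigma(r)}}$. So $v\otimes v$ is a non-zero class supported at Morse points of $\ell_W$ which all have the critical value $2\sum\ell(z_i)$. Lemma \ref{l:node} gives $c\le rf$. But Lemma \ref{l:spec} gives $c=rf+2-2r\e>rf$, a contradiction.
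\end{proof}

\section{The inequality between degree and total curvature}\label{s:main}

For $n\ge1$ define integers
\[ \tau_0=1,\qquad\tau_{i+1}=\tau_i+5n^2\,n!\,(4\tau_i)^{n^2},\qquad C_n=\tau_n^{\,n+1}. \]

\begin{theorem}\label{t:main}
Let $Y\subset\bC^N$ be a smooth irreducible closed subvariety of dimension $n\ge1$. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] $\displaystyle\deg Y\le C_n\,\omega_n^{-1}\int_Y|K|\,\d v$.
\item[(b)] A dense open subset of $Y$ is fibred by smooth closed subvarieties of $Y$, of positive dimension and of degree $\le C_n$, whose Lipschitz-Killing curvature vanishes identically.
\end{enumerate}
In particular, {\rm(a)} holds whenever $Y$ is not covered by affine lines.
\end{theorem}

\subsection{Cohomology classes from lattice points}
Assume the hypotheses of Proposition \ref{p:fib}. Let $\bar F=\pi^{-1}(\beta)$ be a very general fibre, and let $t_1,\dots,t_b$ be regular functions near $\beta$ which form local coordinates centred at $\beta$. Order the monomials in $t$ by the graded lexicographic order $\prec$. Let $I_k$ be the ideal generated by the $t^h$ with $h\succeq k$.

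View $0\ne s\in R_j$ as a section of $\cO_X(jP)$. Let $\nu(s)$ be the largest $k$ such that $s\in I_k\cO_X(jP)$ near $\bar F$. The coefficient of $t^{\nu(s)}$ in $s$ is a non-zero element of $H^0(\bar F,\cO(jP))$, and $|\nu(s)|=\ord_Fs\le dj$. Following Okounkov \cite{Ok}, consider the bounded convex set
\[ \Pi:=\text{convex hull of }\{\nu(s)/j\mid j\ge1,\ 0\ne s\in R_j\}\subset\bR^b_{\ge0}. \]

\begin{proposition}\label{p:lattice}
Suppose that $r:=\alpha(F)\ge1$, and put $\e=1/(2r)$. Then $\alpha(Y)$ is at least the number of lattice points in the interior of $\e\Pi$.
\end{proposition}

When $F$ is a point, this is a lower bound for $h^0(K_X+P)$ of the type given by Demailly's Seshadri criterion \cite{De}, cf.\ \cite{AI}. In general $K_X+P$ has no sections at all, and Proposition \ref{p:pers} is needed.

\begin{proof}
Let $\Lambda$ be the set of these lattice points. Their coordinates are positive.

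\smallskip
\noindent\emph{Step 1. One divisor for each lattice point.}
Choose finitely many $s_u\in R_{j_u}$ such that $\Lambda$ lies in the interior of the convex hull of the points $\e\nu(s_u)/j_u$. There is a smooth projective toric modification $\rho:B'\to B$, in the coordinates $t$ and after shrinking $B$, with the following property. At some fixed point $\beta'$, with toric coordinates $z_1,\dots,z_b$, the quotient $t^k/t^h$ is a non-constant monomial in $z$ for any prescribed finite set of pairs $h\prec k$. To obtain it, represent $\prec$ on these pairs by a general positive weight vector. Subdivide the orthant regularly, refining the hyperplanes $(k-h)^\perp$, and take the cone which contains that vector.

We prescribe the pairs in $\Lambda$, and those formed by $\nu(s_u)$ and the generators of the ideal of all larger monomials. Write $t^k=z^{k'}$. The map $k\mapsto k'$ is unimodular, and $k'$ has positive coordinates for $k\in\Lambda$.

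Let $\mu:X_1\to X$ be a smooth projective modification, obtained by blow-ups, which equals $X^\circ\times_BB'$ over $X^\circ$. Let $\bar F_1\cong\bar F$ be the fibre over $\beta'$. Let $S_i$ be the prime divisor on $X_1$ which is given by $z_i=0$ near $\bar F_1$. We say that an effective $\bQ$-divisor has \emph{type} $(m_1,\dots,m_b)$ if it equals $\sum m_iS_i$ plus an effective divisor whose support does not contain $\bar F_1$. Then ${\rm div}(s_u)+j_uP$ has type $\nu(s_u)'$. There is also an effective $\Theta_1$, supported on $D$ and on the exceptional divisors, with $P-\Theta_1$ ample. It has some type.

Fix $k\in\Lambda$ and a small rational $\eta>0$. Since $k$ is an interior point, we find rational $\lambda_u\ge0$ with $\sum\lambda_uj_u=\e-\eta$ such that
\[ \Delta_k:=\eta\Theta_1+\sum_u\lambda_u({\rm div}(s_u)+j_uP) \]
has type exactly $k'$. Moreover $\e P-\Delta_k\sim_\bQ\eta(P-\Theta_1)$ is ample.

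Let $X'\to X_1$ be a log resolution of the union of $D$, the exceptional divisors, the $S_i$ and the $\Delta_k$. We choose it to be an isomorphism over the generic point of $\bar F_1$. Let $E$ be the resulting boundary, and let $S_i'$ and $F'$ be the strict transforms of $S_i$ and $\bar F_1$. Then $F'$ is the only component of $\bigcap S_i'$ whose image meets $\bar F_1$, because no component of this intersection lies in an exceptional divisor. With the boundary cut out by the other components of $E$, it is a model of $F$. Let $G_k$ be the restriction to $F'$ of the pull-back of $\Delta_k-\sum k_i'S_i$. The normal bundles of the $S_i$ are trivial on $\bar F_1$. So $\e P-G_k$ is $\bQ$-linearly equivalent to an effective divisor.

\smallskip
\noindent\emph{Step 2. The classes.}
We now choose $\ell$, general with respect to all these data. Let $V_F$, $\cT_F^a$ and $a_1$ refer to $F$, and put $a=a_1+1$. Let $\cT^a$ be the complex on $(X,D)$. By Proposition \ref{p:pers}, a general $\gamma\in V_F/V_F^a$ has non-zero image in
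\begin{equation}\label{eq:target}
\bH^f\big(F',\cK(G_k-aP)_{<a-\e}\big)
\end{equation}
for every $k\in\Lambda$.

Filter $\cT^a|_{\bar F}$ by the number of factors $\d t_i$. The graded pieces are sums of copies of $\cT_F^{a-i}[-i]$, with exactly one copy for $i=0$. For $i\ge1$ we have $a-i\le a_1$, so these pieces have no hypercohomology, by Lemma \ref{l:spec}. Hence the hypercohomology of $\cT^a|_{\bar F}$ is $V_F/V_F^a$, in degree $f$. By cohomology and base change, near $\beta$ we have
\[ R\pi_*\cT^a\simeq\cV[-f], \]
where $\cV$ is free with fibre $V_F/V_F^a$. Extend $\gamma$ to a local section $\tilde\gamma$ of $\cV$. For $k\in\Lambda$, let $w_k\in\bH^n(X,\cT^a)$ be the image of the \v Cech class
\[ \tilde\gamma\,t^{-k}\in H^b_\beta(\cV)=\bH^n_{\bar F}(\cT^a). \]
By Lemma \ref{l:spec}, $\dim\bH^n(X,\cT^a)\le\alpha(Y)$. It remains to prove that the $w_k$ are linearly independent.

\smallskip
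\noindent\emph{Step 3. An injective map.}
Fix $k\in\Lambda$, and consider on $(X',E)$ the complex $\cT'=\cK(\Delta_k-aP)_{<a-\e}$. For $p<a-\e$, the divisor $A_p=\Delta_k+(p-a)P$ is anti-ample on $X_1$. Adding a small effective exceptional divisor makes it anti-ample on $X'$, without changing its integer part. Its coefficients along the $S_i'$ remain the integers $k_i'$.

For $J\subset\{1,\dots,b\}$ put $S_J'=\bigcap_{i\in J}S_i'$. The residue filtration on $\Omega^p_{X'}(\log E)|_{S_J'}$ has graded pieces which are sums of copies of the logarithmic $(p-i)$-forms on $S_J'$, $i\ge0$. Theorem \ref{t:van} applies to each of them, twisted by $\lfloor A_p\rfloor$. It gives
\begin{equation}\label{eq:strata}
\bH^q(\cT'|_{S_J'})=0\qquad\text{for }q<n-|J|.
\end{equation}
With $S'=\sum S_i'$, we have the exact sequence
\begin{equation}\label{eq:res}
0\to\cO(-S')\to\cO\to\bigoplus_i\cO_{S_i'}\to\dots\to\cO_{S_1'\cap\dots\cap S_b'}\to0.
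\end{equation}
Tensor it with $\cT'$. By \eqref{eq:strata}, the first page of the resulting spectral sequence vanishes in total degrees $<n$. So the edge map
\[ g:\bH^f(\cT'|_{F'})\to\bH^n(X',\cT'(-S')) \]
is injective.

The forms without residues constitute a subcomplex of $\cT'|_{F'}$. Multiplication by $z^{-k'}$ identifies $\cK(G_k-aP)_{<a-\e}$ with this subcomplex. The quotient has no $\bH^{f-1}$, again by Theorem \ref{t:van}. So the group \eqref{eq:target} injects into $\bH^f(\cT'|_{F'})$. Let $\gamma'\ne0$ be the image of $\gamma$. Then $g(\gamma')\ne0$.

\smallskip
\noindent\emph{Step 4. Independence.}
Let $w=\sum c_hw_h$ be a non-trivial linear combination, and let $k$ be the largest exponent with $c_k\ne0$. Put $\mathcal C=\mu^*\cT^a(\sum k_i'S_i)$ and $S=\sum S_i$. Since $\Delta_k\ge\sum k_i'S_i$, pull-back of forms maps $\mathcal C$ to $\cT'$, and $\mathcal C(-S)$ to $\cT'(-S')$. Since $k_i'\ge1$, we get maps
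\[ \bH^n(X,\cT^a)\to\bH^n(X_1,\mathcal C(-S))\to\bH^n(X',\cT'(-S')). \]
We compute the image of $w$.

We have $R\rho_*\cO_{B'}=\cO_B$, and the natural map
\[ H^b_{\beta'}(\cO_{B'})\to H^b_{\rho^{-1}(\beta)}(\cO_{B'})=H^b_\beta(\cO_B) \]
is dual, under the residue pairings, to the pull-back of $b$-forms. That pull-back sends $t^h\bigwedge\d t_i/t_i$ to $\pm z^{h'}\bigwedge\d z_i/z_i$. So the map sends $z^{-h'}$ to $\pm t^{-h}$. By base change, $\mu^*w$ is therefore the image of
\[ \sum_h\pm c_h\,\tilde\gamma\,z^{-h'}\in H^b_{\beta'}(\rho^*\cV)=\bH^n_{\bar F_1}(\mu^*\cT^a). \]
If $h\prec k$, then $h_i'\le k_i'-1$ for some $i$. So these terms vanish in $\bH^n_{\bar F_1}(\mathcal C(-S))$. The remaining term is the image of $\pm c_k\gamma z^{-k'}\in\bH^f(\mathcal C|_{\bar F_1})$ under the edge map of the analogue of \eqref{eq:res} for the $S_i$ near $\bar F_1$.

Pull-back of functions maps that exact sequence to \eqref{eq:res}. It also sends $\gamma z^{-k'}$ to $\gamma'$, because the $\d t_i$ restrict to zero in $\Omega^1_{X'}(\log E)|_{F'}$. Hence the image of $w$ in $\bH^n(X',\cT'(-S'))$ is $\pm c_k\,g(\gamma')$, which is not zero.
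\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Suppose first that $\varphi(\tau_n)=n$. Then no non-zero $s\in R_j$ has order $\ge\tau_nj$ at a very general point. Counting jets gives $d\le\tau_n^n$. So (a) holds if $\alpha(Y)>0$, and otherwise (b) holds with the single fibre $Y$.

If $\varphi(\tau_n)<n$, then $\varphi(\tau_i)=\varphi(\tau_{i+1})=f<n$ for some $i<n$. Apply Proposition \ref{p:fib} with $\tau=\tau_i$ and $M=\tau_{i+1}-\tau_i$. Let $F$ be a very general fibre. If $\alpha(F)=0$, the same is true of the general fibre, and (b) holds. Assume that $r=\alpha(F)\ge1$. By \eqref{eq:bez}, $r\le\delta^n\le(4\tau)^{n^2}$.

Each value of $\nu$ accounts for at most $h^0(\bar F,\cO(jP))=\delta j^f/f!+O(j^{f-1})$ dimensions of $R_j$. Apply this to $R_j$ and to the quotient in Proposition \ref{p:fib}(c), and let $j\to\infty$. We get
\[ \vol\Pi\ge\frac{d}{n!\,\delta},\qquad\vol\big(\Pi\cap[0,M]^b\big)\ge\frac{M^b}{n!}. \]
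A convex subset of $[0,M]^b$ has surface area at most $2bM^{b-1}$, and its inradius is at least its volume divided by its surface area. So the closure of $\Pi$ contains a ball of radius $M/(2b\,n!)$. It therefore contains a coordinate cube of side $M/(n^2n!)\ge5r$.

Let $Q$ be the interior of $\e\Pi$, where $\e=1/(2r)$. Then $Q$ contains a cube $x_0+[0,2]^b$. By convexity it contains $\frac12(Q+x_0)+[0,1]^b$. Rounding up the points of $\frac12(Q+x_0)$ shows that $Q$ contains at least $2^{-b}\vol Q$ lattice points. By Proposition \ref{p:lattice},
\[ \alpha(Y)\ge(4r)^{-b}\,\frac{d}{n!\,\delta}\ge\frac{d}{\tau_{i+1}^{\,n+1}}\ge\frac d{C_n}. \]
The last assertion of the theorem follows from Lemma \ref{l:flat}.\qed

\section{Consequences}\label{s:cons}

\subsection{Finiteness and the Gauss-Bonnet defect}

\begin{corollary}\label{c:fin}
Fix $n$ and $k$. The smooth irreducible affine varieties of dimension $n$, in any $\bC^N$, which are not covered by lines and have $\alpha(Y)\le k$, form finitely many algebraic families up to affine equivalence. They have finitely many diffeomorphism types, and
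\[ |GB(Y)|\le n\,(C_nk)^n. \]
\end{corollary}
\begin{proof}
The degree is at most $C_nk$, so the affine span has dimension at most $n+C_nk$. We conclude by the finiteness of Chow varieties and the generic differentiable triviality of smooth algebraic families. The inequality follows from \eqref{eq:GB} and \eqref{eq:bez}.
\end{proof}

\subsection{A reverse Pl\"ucker inequality}
Removing a general hyperplane section from a projective manifold gives:

\begin{corollary}
Let $X\subset\bP^N$ be a connected projective manifold of dimension $n$ which is not covered by lines. Then $\deg X\le C_n\deg\check X$, where $\check X$ is the dual variety.
\end{corollary}

\subsection{Gradient maps}
The total curvature of the graph of a polynomial $g$ is the degree of its gradient map, taken to be $0$ if that map is not dominant. Hence:

\begin{corollary}
Let $g\in\bC[x_1,\dots,x_n]$, and let $k$ be the degree of its gradient map. Then either $\deg g\le C_nk$, or through every point of $\bC^n$ passes a line on which $g$ is affine-linear.
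\end{corollary}

\subsection{Real varieties and the Euclidean distance degree}
The Euclidean distance degree ${\rm ED}(Y)$ is the number of complex critical points on $Y$ of $\sum(x_i-u_i)^2$, for general $u$, see \cite{DHOST}. For this invariant the exceptional case disappears over $\bR$.

\begin{corollary}
Let $Y\subset\bC^N$ be smooth, irreducible of dimension $n$, and defined over $\bR$, with $Y(\bR)\ne\emptyset$.
\begin{enumerate}
\item[(a)] If some real linear function has a non-degenerate local minimum on $Y(\bR)$, for instance if $Y(\bR)$ is compact, then $\deg Y\le C_n\,\alpha(Y)$.
\item[(b)] In all cases, $\deg Y\le C_n\,{\rm ED}(Y)$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) The points at which some real linear function has a non-degenerate local minimum form a non-empty open subset of $Y(\bR)$. (In the compact case, take a point farthest from the origin.) By Baire's theorem, this set contains a very general point $y$ of $Y$. The fibre $F$ through $y$ in the proof of Theorem \ref{t:main} is either $Y$ or the only component of $\Bs_\tau(y)$ through $y$. So it is invariant under conjugation. The linear function has a non-degenerate minimum on $F(\bR)$ at $y$, hence a Morse point on $F$, which persists under perturbation. Thus $\alpha(F)\ge1$, and that proof gives the inequality.

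(b) Put $\tilde Y=\{(x,\sum x_i^2)\mid x\in Y\}\subset\bC^{N+1}$. Then $\alpha(\tilde Y)={\rm ED}(Y)$ and $\deg\tilde Y\ge\deg Y$. The squared distance to a point of $Y(\bR)$ is affine-linear on $\tilde Y$ and has a non-degenerate minimum. Apply (a) to $\tilde Y$.
\end{proof}

\section{Examples}\label{s:ex}

\begin{example}
Let $Y\subset\bC^{2n}$ be the product of the curve $\{(x,x^m)\}$, $m\ge2$, with $n-1$ parabolas. It contains no line, and
\[ \deg Y=2^{n-1}m,\qquad\alpha(Y)=m-1. \]
So the linear order of \eqref{eq:main} cannot be improved, and $m=2$ shows that any admissible constant is at least $2^n$. For $n=1$ the best constant is $2$, since $\alpha(Y)=\deg Y-\chi(Y)$. We do not know whether it is $2^n$ for all $n$.
\end{example}

\begin{example}
Let $p$ be a polynomial with $k$ simple roots, and let $Y=\{p(x)(z-xy)=1\}\subset\bC^3$. This surface is the graph of $xy+1/p(x)$, whose gradient map is birational. So $\alpha(Y)=1$, whereas
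\[ \deg Y=k+2,\qquad b_1(Y)=k,\qquad GB(Y)=k. \]
It is fibred by the lines on which $x$ is constant. Thus case (b) of Theorem \ref{t:main} is needed, and every conclusion of Corollary \ref{c:fin} fails for ruled varieties.
\end{example}

\begin{example}
Let $q$ be a general polynomial of degree $d\ge3$, and let $Y$ be the plane curve parametrised by $t\mapsto(q'(t),\,tq'(t)-q(t))$. Its tangent line has slope $t$. So the total curvature of its regular part is $1$, although $\deg Y=d$. The curve has $d-2$ cusps. Singularities in the affine part can therefore absorb all but one unit of the curvature. By Theorem \ref{t:main}, singularities at infinity cannot do so in large degree, unless the variety is covered by lines.
\end{example}

\end{document}
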